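\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\def\dbR{\mathbb{R}}\def\dbE{\mathbb{E}}\def\dbL{\mathbb{L}}
\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}\def\bQ{\mathbf{Q}}
\def\pa{\partial}\def\th{\theta}\def\e{\varepsilon}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title{\bf The secant system and master equations with volatility control}
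\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mou, Zhang and Zhou proved that the master equation of a one dimensional mean field game with drift and volatility control has a unique global classical solution, when the Hamiltonian is separable and the costs are Lasry-Lions monotone. We give a short proof of this theorem, in the same regularity class. It rests on an exact identity: the difference of two equilibria solves a linear forward-backward system which is again monotone. Inverting this one system gives the uniqueness of the equilibrium and both measure derivatives of the value function. We use no local theory, no propagation of monotonicity and no second-order monotonicity condition. Two hypotheses of the original theorem are removed along the way: the strong concavity of the Hamiltonian, and the assumed regularity of the HJB equation.
\end{abstract}

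\noindent{\bf Keywords.} Mean field games, volatility control, master equation, Lasry-Lions monotonicity, method of continuity.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 35Q89, 49N80, 35K55, 91A16

\section{Introduction}

Mean field games (MFGs) describe Nash equilibria among a continuum of small players. The theory goes back to Huang-Malham\'e-Caines \cite{HMC} and Lasry-Lions \cite{LL}, and a systematic account can be found in Carmona-Delarue \cite{CD}. Lions \cite{Lions} observed that the value of the game, as a function of a player's state $x$ and of the population's law $\mu$, should solve a single equation, the master equation. If the players control their volatility as well as their drift, and the Hamiltonian is separable, it reads
\begin{equation}\label{master}
\begin{gathered}
\pa_tV+H(x,DV)+F(x,\mu)+\cN V=0,\qquad V(T,x,\mu)=G(x,\mu),\\
\cN V(t,x,\mu):=\int_\dbR(\pa_\mu V,\pa_y\pa_\mu V)(t,x,\mu,y)\cdot\pa_pH\big(y,DV(t,y,\mu)\big)\,\mu(dy).
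\end{gathered}
\end{equation}
Here $x\in\dbR$, $DV:=(\pa_xV,\pa_{xx}V)$, $H=H(x,p)$ with $p=(p_1,p_2)\in\dbR^2$, and $\pa_\mu$ is the Lions derivative. The equation is fully nonlinear in $x$.

When only the drift is controlled, global classical solutions were constructed under Lasry-Lions monotonicity by Cardaliaguet-Delarue-Lasry-Lions \cite{CDLL} and Chassagneux-Crisan-Delarue \cite{CCD}, and under displacement monotonicity by Gangbo-M\'esz\'aros-Mou-Zhang \cite{GMMZ}. See also Jakobsen-Rutkowski \cite{JR} for nonlocal diffusions. With controlled volatility, the forward-backward MFG system was solved by Chowdhury-Jakobsen-Krupski \cite{CJK} and Ignazio-Ricciardi \cite{IR}, who do not treat the master equation.

The global well-posedness of \eqref{master} is the main theorem of Mou-Zhang-Zhou \cite{MZZ}. Their proof first solves the equation for short times, through a McKean-Vlasov forward-backward SDE and representation formulae for its derivatives. It then propagates Lasry-Lions monotonicity along the solution, upgrades it to a second-order condition, and uses that condition to bound a matrix of four mixed derivatives of $V$. The local solutions are finally glued together, and uniqueness comes from a separate stability theorem. The same authors later gave a general treatment of the short time step in \cite{MZZ2}. We know of no other proof of the global result.

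Our proof replaces these steps by one observation. Let $(u^0,m^0)$ and $(u^1,m^1)$ solve the MFG system, and join them by the segment $(u^\th,m^\th)$. Put $v=u^1-u^0$, $n=m^1-m^0$ and $q=\int_0^1\pa_pH(x,Du^\th)d\th$. The fundamental theorem of calculus gives
\begin{equation}\label{idea}
\begin{gathered}
H(x,Du^1)-H(x,Du^0)=q\cdot Dv,\qquad
\pa_pH(x,Du^1)m^1-\pa_pH(x,Du^0)m^0=q\,n-M\,Dv,\\
\text{where}\quad M:=-\int_0^1\pa_{pp}H(x,Du^\th)\,m^\th d\th\ge0 .
\end{gathered}
\end{equation}
The same $q$ appears in both identities. So $(v,n)$ solves exactly a linear system whose forward and backward operators are adjoint. We call it the \emph{secant system}. Monotonicity bounds its solutions in two lines, and the linear method of continuity inverts it. Doing this in a space of functions which are continuous in all parameters, we get
\[
V(t,x,\mu^1)-V(t,x,\mu^0)=\int_\dbR W(t,x,\mu^0,\mu^1,y)\,(\mu^1-\mu^0)((y,\infty))\,dy
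\]
with $W$ bounded and continuous. This formula contains the uniqueness of the equilibrium, its Lipschitz dependence on $\mu$, and the existence of $\pa_\mu V$, which is $W$ on the diagonal. The same inverse, applied once more, gives $\pa_{\mu\mu}V$.

The closest earlier method is that of \cite{CDLL}. From it we take the construction of $V$ from the MFG system and the use of the duality argument of \cite{LL} on a linear system. There the system is linearized at one equilibrium, and one proves separately a stability estimate, the solvability of the linear system by a fixed point theorem, and quadratic bounds on remainders in H\"older norms. The secant system has no remainder, so these steps merge and no derivative is lost. Averaging along a segment is the device of Hadamard's lemma, and reading a derivative off a continuous slope is Carath\'eodory's. Continuation under monotonicity is familiar from Hu-Peng \cite{HP}, and it was noticed in \cite{CJK} that uniqueness for the MFG system needs no strict convexity. Our HJB estimate uses Kruzhkov's doubling of the space variable \cite{Kr}. No result on MFGs is quoted in the proof.

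Section \ref{sect-prelim} fixes the setting and collects the linear tools. Section \ref{sect-main} states the theorem, which is proved in Section \ref{sect-global}. Equilibria are constructed in Section \ref{sect-system}, and the Appendix proves a lemma on linear parabolic equations.

\section{Preliminaries}\label{sect-prelim}

\subsection{The basic setting}

Fix $T>0$ and a probability space carrying a Brownian motion $B$ and an independent uniform random variable. Let $\cP_2$ be the set of probability measures on $\dbR$ with finite second moment, with the Wasserstein distance $W_2$. The Lions derivative is defined by
\[
U(\cL_{\xi+\eta})-U(\cL_\xi)=\dbE[\pa_\mu U(\cL_\xi,\xi)\eta]+o(\|\eta\|_{\dbL^2}).
\]
The new variables in $\pa_\mu U$ and $\pa_{\mu\mu}U$ are called $y$ and $(y,z)$. We write $\|\cdot\|_k$ for the norm of $C_b^k(\dbR)$, and take the supremum over $t$ as well if the function depends on time. A \emph{classical solution} $w(t,x)$ of a parabolic equation is a continuous solution for which $\pa_tw$ and $Dw$ are bounded and continuous.

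The following are the spaces of \cite[Definition 2.1]{MZZ}. The first is given in the explicit form of \cite[Section 7.3]{MZZ}.

\begin{defn}\label{defn-space}
A continuous function $U$ on $[0,T]\times\dbR\times\cP_2$ is in $\cC_b^{2,6}$ if the following derivatives are bounded and continuous:
\begin{itemize}
\item[(a)] $\pa_x^kU$ for $1\le k\le6$;
\item[(b)] $\pa_x^k\pa_y^i\pa_\mu U$ for $i\le3$, $k+i\le5$;
\item[(c)] $\pa_x^k\pa_y^i\pa_z^j\pa_{\mu\mu}U$ for $k\le3$, $j\le1$, $i+j\le2$, $k+i+j\le4$;
\item[(d)] $\pa_x^k\pa_tU$ for $k\le4$, and $\pa_x^k\pa_y^i\pa_t\pa_\mu U$ for $k\le2$, $i\le1$.
\end{itemize}
It is in $\cC_b^{1,4}$ if each of $U,\pa_xU,\pa_{xx}U$ has bounded continuous derivatives $\pa_t$, $\pa_x$, $\pa_{xx}$, $\pa_\mu$, $\pa_x\pa_\mu$, $\pa_y\pa_\mu$.
\end{defn}

Given $\mu^0,\mu^1\in\cP_2$, set $\mu^\th:=\mu^0+\th(\mu^1-\mu^0)$ and $r(y):=(\mu^1-\mu^0)((y,\infty))$. Then $\|r\|_{L^1}=W_1(\mu^0,\mu^1)$, and $\int\phi\,d(\mu^1-\mu^0)=\int\phi'r\,dy$ for Lipschitz $\phi$.

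Given $(\tau,\mu)$ and a bounded continuous $q=(b,a):[\tau,T]\times\dbR\to\dbR\times[c_0,\infty)$, with $c_0>0$ and $q$ uniformly Lipschitz in $x$, consider
\begin{equation}\label{SDE}
dX_t=b(t,X_t)dt+\sqrt{2a(t,X_t)}\,dB_t,\qquad\cL_{X_\tau}=\mu .
\end{equation}
We call $m_t:=\cL_{X_{t\vee\tau}}$, $0\le t\le T$, the \emph{flow of $q$ from $(\tau,\mu)$}.

\begin{lem}\label{lem-mu}
Let $U:\cP_2\to\dbR$.

\noindent(i) $U$ has a bounded continuous Lions derivative if and only if
\begin{equation}\label{slope}
U(\mu^1)-U(\mu^0)=\int_\dbR W(\mu^0,\mu^1,y)r(y)dy
\end{equation}
for some bounded continuous $W$. In that case $\pa_\mu U(\mu,y)=W(\mu,\mu,y)$, and one possible choice of $W$ is $\int_0^1\pa_\mu U(\mu^\th,y)d\th$.

\noindent(ii) If $\pa_\mu U$ and $\pa_y\pa_\mu U$ are bounded and continuous, and $m$ is the flow of $q$, then for $t\ge\tau$
\[
\frac d{dt}U(m_t)=\int_\dbR(\pa_\mu U,\pa_y\pa_\mu U)(m_t,y)\cdot q(t,y)\,m_t(dy).
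\]
\end{lem}
\begin{proof}
(i) For $\mu^0=\cL_\xi$ and $\mu^1=\cL_{\xi+\eta}$, the right side of \eqref{slope} is $\int_0^1\dbE[W(\mu^0,\mu^1,\xi+\th\eta)\eta]d\th$. By Cauchy-Schwarz and bounded convergence, it equals $\dbE[W(\mu^0,\mu^0,\xi)\eta]+o(\|\eta\|_{\dbL^2})$. For the converse we may assume, by density, that $\mu^0,\mu^1$ have continuous positive densities on one compact interval. Let $f^\th$ be the density of $\mu^\th$, and $\xi^\th$ its quantile function evaluated at a uniform variable. Then $\pa_\th\xi^\th=(r/f^\th)(\xi^\th)$, so $\frac d{d\th}U(\mu^\th)=\int\pa_\mu U(\mu^\th,y)r(y)dy$.

(ii) By (i), $U(m_{t+h})-U(m_t)=\dbE[\phi_h(X_{t+h})-\phi_h(X_t)]$, where $\phi_h'$ is the average of $\pa_\mu U$ over the segment from $m_t$ to $m_{t+h}$. Apply It\^o's formula to $\phi_h$ and let $h\to0$.
\end{proof}

Differentiating \eqref{slope} under the integral shows that $\pa_\mu$ commutes with the other derivatives in Definition \ref{defn-space}.

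\subsection{The Lasry-Lions monotonicity condition}

As in \cite{MZZ}, we call $U\in\cC_b^{2,6}$, independent of $t$, \emph{Lasry-Lions monotone} if
\begin{equation}\label{LL}
\dbE\big[\pa_x\pa_\mu U(\xi,\cL_\xi,\tilde\xi)\eta\tilde\eta\big]\ge0\quad\text{for all }\xi,\eta\in\dbL^2,
\end{equation}
where $(\tilde\xi,\tilde\eta)$ is an independent copy of $(\xi,\eta)$. We use it in the form
\begin{equation}\label{LLrho}
\iint\pa_x\pa_\mu U(x,\nu,y)\rho(dx)\rho(dy)\ge0\quad\text{for all $\nu\in\cP_2$ and all finite signed measures $\rho$.}
\end{equation}
To derive \eqref{LLrho}, we may assume that $\rho$ has compact support and $|\rho|(\dbR)=1$. Apply \eqref{LL} with $\cL_\xi=(1-\e)\nu+\e|\rho|$ and $\eta=\frac{d\rho}{d\cL_\xi}(\xi)$, and let $\e\to0$.

\subsection{Linear equations with parameters}

A \emph{family} is an object indexed by a parameter $\lambda$ in some metric space. We usually suppress $\lambda$. If the members depend on time, all bounds and continuity requirements include $t$.

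\begin{defn}\label{defn-family}
(i) $\cB^k$ is the class of families of functions $\psi_\lambda(x)$ whose $x$-derivatives of orders $0,\dots,k$ are bounded and continuous in $(\lambda,x)$.

\noindent(ii) $\cD^k$ is the class of families of linear functionals $\rho_\lambda$ on $C^k_b(\dbR)$ such that $\la\psi_{\lambda'},\rho_\lambda\ra$ is bounded and continuous in $(\lambda,\lambda')$, for every family $(\psi_{\lambda'})\in\cB^k$.

\noindent(iii) Let $\cX,\cY$ be such classes, or products of them. For a family of linear maps $A_\lambda$, we write $A:\cX\to\cY$ if $(A_\lambda f_{\lambda'})\in\cY$ for every family $(f_{\lambda'})\in\cX$.
\end{defn}

Parameters can be identified with one another, so such maps compose. We have $\cB^{k+1}\subset\cB^k$ and, by restriction, $\cD^k\subset\cD^{k+1}$. Letting $\lambda'$ range over a unit ball with the discrete metric shows that the functionals in (ii), and maps between the classes $\cB^k$, have uniformly bounded norms. Each member of a family in $\cD^0$ is a finite signed measure. This follows from Riesz's theorem, on testing with the family $\psi(x)\chi(\e x)$, $\e\in[0,1]$, where $\chi$ is a cutoff function.

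\begin{lem}\label{lem-commute}
Let $A:\cX\to\cY$, and let $f^y$ be a family in $\cX$ with a real parameter $y$. Then $A\int f^y\pi(dy)=\int Af^y\pi(dy)$ for every finite signed measure $\pi$. If also $\pa_yf\in\cX$, then $\pa_yAf=A\pa_yf$. For functionals, integrals and derivatives are taken on each test function.
\end{lem}
\begin{proof}
The integrals $\int f^y\pi(dy)$ form a family in $\cX$, indexed by probability measures $\pi$ with the weak topology. So both sides of the first identity are continuous in $\pi$, and they agree when $\pi$ has finite support. For the second, apply the first to $\pa_yf$ and Lebesgue measure on an interval.
\end{proof}

Now let $q=(b,a)\in\cB^n$, with $n\ge2$ and $a\ge c_0$. Let $X^{t,x}$ solve \eqref{SDE} from $(t,\delta_x)$, and put $P_{t,s}\phi(x):=\dbE[\phi(X^{t,x}_s)]$. For a bounded continuous $\psi$ with primitive $\phi$, define
\[
Q_{t,s}\psi:=\pa_xP_{t,s}\phi,\qquad\bQ_{t,s}\psi:=DP_{t,s}\phi=(Q_{t,s}\psi,\pa_xQ_{t,s}\psi).
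\]
Define also $\Psi(g,f)_t:=P_{t,T}g+\int_t^TP_{t,s}f_sds$. The next lemma, proved in the Appendix, says that the semigroup preserves regularity and gains one derivative at an integrable cost.

\begin{lem}\label{lem-linear}
(i) With $t\le s$ among the parameters, $Q_{t,s}:\cB^k\to\cB^k$ for $0\le k\le n$. With $t<s$ among the parameters, $\sqrt{s-t}\,Q_{t,s}:\cB^k\to\cB^{k+1}$ for $0\le k<n$.

\noindent(ii) $\Psi:\cB^{k+1}\times\cB^k\to\cB^{k+1}$ for $1\le k\le n$.

\noindent(iii) If $g'\in C_b^1$ and $f\in\cB^1$, then $\Psi(g,f)$ is the unique classical solution of $\pa_tw+q\cdot Dw+f=0$, $w_T=g$. The same holds for any other terminal time.
\end{lem}

We shall use the following consequence of dominated convergence without further mention. If $\sqrt{s-t}\,h(t,s)$ is bounded and continuous on $\{t<s\}$, then the integrals of $h$ in $s$ or in $t$ are bounded and continuous in the endpoints and the remaining parameters.

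\section{The main results}\label{sect-main}

\begin{assum}\label{assum-FG}
$F$ and $G$ are in $\cC^{2,6}_b$ and satisfy \eqref{LL}, and $F$ is bounded.
\end{assum}

\begin{assum}\label{assum-H}
$H\in C^6(\dbR^3)$, and its derivatives are bounded on each set $\{|p|\le R\}$. Moreover $H$ is concave in $p$, $H(x,0)=0$, and there are constants $c_0,K>0$ such that $\pa_{p_2}H\ge c_0$ and $|\pa_pH|\le K$.
\end{assum}

\begin{thm}\label{thm-global}
Under Assumptions \ref{assum-FG} and \ref{assum-H}, for every $T>0$ the master equation \eqref{master} has a solution $V\in\cC_b^{2,6}$. It is the only solution in $\cC_b^{1,4}$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 4.11]{MZZ}, where the Hamiltonian is $H_0(x,p)+F_0(x,\mu)$. By the standing conditions of \cite[Section 3]{MZZ}, that function is an infimum of $bp_1+\frac12\sigma^2p_2$ plus a running cost, with $b$, $\sigma$ and the cost bounded. Hence $\pa_pH_0$ and $H_0(x,0)+F_0(x,\mu)$ are bounded. Set $H:=H_0-H_0(\cdot,0)$ and $F:=F_0+H_0(\cdot,0)$. The equation is unchanged, and our assumptions follow from Assumptions 4.1(i), 4.9 and 4.10 there. We do not need the strong concavity in Assumption 4.9(iv), nor Assumption 4.2, which postulates smooth solutions of the HJB equation with uniform bounds. As in \cite{MZZ}, the state is one dimensional, and our proof uses this.
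\end{rem}

The \emph{MFG system from $(\tau,\mu)$} consists of
\begin{gather}
\pa_tu+H(x,Du)+F(x,m_t)=0\ \text{ on }[0,T]\times\dbR,\qquad u(T,x)=G(x,m_T),\label{HJB}\\
m\text{ is the flow of }\pa_pH(x,Du)\text{ from }(\tau,\mu).\label{FP}
\end{gather}
Since $m_t=\mu$ for $t\le\tau$, all solutions live on the same time interval. Fix $\beta=\frac12$. Let $|\cdot|_\beta$ and $|\cdot|_{2+\beta}$ be the norms of $C^{\beta/2,\beta}$ and $C^{1+\beta/2,2+\beta}$ on $[0,T]\times\dbR$. For $R>0$, set
\[
\cU:=\Big\{p:[0,T]\times\dbR\to\dbR^2\ :\ \sum_{k=0}^3|\pa_x^kp|_\beta\le R\Big\}.
\]
This set is convex, and it is compact for locally uniform convergence. Convergence in $\cU$ carries the first three $x$-derivatives with it.

\begin{prop}\label{prop-system}
Under Assumptions \ref{assum-FG} and \ref{assum-H}, there is $R$ such that the following hold.

\noindent(i) If $m$ is the flow of some $q$ with $|q|\le K$, then \eqref{HJB} has a classical solution $u$, and $Du\in\cU$. Classical solutions are unique on every interval $[t,T]$.

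\noindent(ii) The MFG system has a solution from every $(\tau,\mu)$. The set $\Sigma$ of all triples $(\tau,\mu,Du)$ coming from solutions is closed in $[0,T]\times\cP_2\times\cU$.

\noindent(iii) As families indexed by $\Sigma$, $u(t,x)$ and $m_t$ are jointly continuous, and $Du\in\cB^4$.
\end{prop}

This proposition uses neither monotonicity nor concavity. It is proved in Section \ref{sect-system}, independently of Section \ref{sect-global}.

\section{The global well-posedness: Proof of Theorem \ref{thm-global}}\label{sect-global}

We first invert the secant system. We then apply the inverse to the difference of two equilibria, and to the difference of two derivatives. The equation and the time derivatives come last.

\subsection{The secant system}

Let $\Lambda\subset\Sigma\times\Sigma$ be the set of pairs of solutions $(u^0,m^0)$, $(u^1,m^1)$ with the same $\tau$, and with initial laws $\mu^0,\mu^1$. Let $(u^\th,m^\th)$ be the segment joining them. As families indexed by $\Lambda$, define
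\begin{gather*}
q:=\int_0^1\pa_pH(x,Du^\th)d\th,\qquad M_t(dx):=-\int_0^1\pa_{pp}H(x,Du_t^\th)\,m_t^\th(dx)d\th,\\
\cF_t\rho(x):=\Big\la\int_0^1\pa_\mu F(x,m^\th_t,\cdot)d\th,\rho\Big\ra,\qquad
\cG\rho(x):=\Big\la\int_0^1\pa_\mu G(x,m^\th_T,\cdot)d\th,\rho\Big\ra .
\end{gather*}
The measure $M_t$ takes values in symmetric nonnegative matrices and has uniformly bounded mass. By Proposition \ref{prop-system}, $q\in\cB^4$, and $P,Q,\bQ,\Psi$ now refer to this $q$. For time dependent $v$ and $\rho$, set
\[
\cS\rho:=\Psi(\cG\rho_T,\cF\rho),\qquad
\la\psi,(\cR v)_t\ra:=\int_\tau^t\!\int_\dbR\bQ_{s,t}\psi\cdot M_s(dx)Dv_s\,ds .
\]
Here and below, formulae for functionals are written for $t\ge\tau$, and for $t<\tau$ we replace $t$ by $\tau$. The \emph{secant system} with data $(\bar v,\bar\rho)$ is
\begin{equation}\label{secant}
v=\bar v+\cS\rho,\qquad\rho=\bar\rho-\cR v .
\end{equation}
By Definition \ref{defn-space}(b) and Lemma \ref{lem-commute}, $\cF,\cG:\cD^i\to\cB^{5-i}$ for $0\le i\le3$. So Lemma \ref{lem-linear} gives
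\begin{equation}\label{maps}
\cS:\cD^i\to\cB^{5-i},\qquad\cR:\cB^2\to\cD^0 .
\end{equation}
This suggests the classes $\cX^i:=\cB^{5-i}\times\cD^i$, which satisfy $\cX^0\subset\cX^1\subset\cX^2\subset\cX^3$.

\begin{prop}\label{prop-secant}
For each $\lambda\in\Lambda$ and each $(\bar v,\bar\rho)\in\cX^3$, the system \eqref{secant} has a unique solution $\cT(\bar v,\bar\rho)$ in $\cX^3$. Moreover, $\cT:\cX^i\to\cX^i$ for $0\le i\le3$.
\end{prop}
\begin{proof}
Fix $\lambda$, and consider the nonnegative symmetric form
\[
[v,w]:=\int_\tau^T\!\int_\dbR Dv_s\cdot M_s(dx)Dw_s\,ds,\qquad[v]:=[v,v]^{1/2}\le C\|v\|_2 .
\]
Constants do not depend on $\lambda$. Let $v\in\cB^2$ and $\rho=\cR v$. By Cauchy-Schwarz for this form, $|\la\psi,\rho_t\ra|\le C\|\psi\|_1[v]$, and therefore
\begin{equation}\label{est1}
\|\cS\cR v\|_2\le C[v].
\end{equation}
Next, $D(\cS\rho)_s=\bQ_{s,T}\pa_x\cG\rho_T+\int_s^T\bQ_{s,t}\pa_x\cF_t\rho_t\,dt$. By Fubini's theorem and the definition of $\cR$,
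\begin{equation}\label{est2}
[\cS\cR v,v]=\la\pa_x\cG\rho_T,\rho_T\ra+\int_\tau^T\la\pa_x\cF_t\rho_t,\rho_t\ra dt\ge0 .
\end{equation}
The sign comes from \eqref{LLrho}, which applies because $\rho\in\cD^0$ consists of measures.

Suppose now that $v+\kappa\cS\cR v=g$ with $\kappa\in[0,1]$. By \eqref{est2}, $[v]^2\le[g,v]$, so $[v]\le[g]$. Then by \eqref{est1},
\begin{equation}\label{est3}
\|v\|_2\le\|g\|_2+C[g]\le C\|g\|_2 .
\end{equation}
For any metric space $\Lambda'$, the families in $\cB^2$ indexed by $\Lambda\times\Lambda'$ form a Banach space under the supremum of $\|\cdot\|_2$. On this space $\cS\cR$ is bounded, and by \eqref{est3} the operators $I+\kappa\cS\cR$ are bounded below, uniformly in $\kappa$. The one with $\kappa=0$ is onto. By the method of continuity \cite[Theorem 5.2]{GT}, $I+\cS\cR$ is invertible.

Finally, \eqref{secant} is equivalent to $(I+\cS\cR)v=\bar v+\cS\bar\rho$ and $\rho=\bar\rho-\cR v$. For data in $\cX^i$ we thus get $v\in\cB^2$, unique for each $\lambda$ by \eqref{est3}. By \eqref{maps}, $\rho\in\cD^i$, and then $v=\bar v+\cS\rho\in\cB^{5-i}$.
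\end{proof}

\subsection{The first derivative in $\mu$}

For $y\in\dbR$, define
\begin{equation}\label{Y}
Y^y=(v^y,\rho^y):=\cT(0,\bar\rho^y),\qquad\la\psi,\bar\rho^y_t\ra:=Q_{\tau,t}\psi(y).
\end{equation}
By Lemma \ref{lem-linear}, $\pa_y^i\bar\rho^y\in\cD^i$. So Proposition \ref{prop-secant} and Lemma \ref{lem-commute} give
\begin{equation}\label{Yreg}
\pa_y^iY^y\in\cX^i,\qquad0\le i\le3 .
\end{equation}

\begin{prop}\label{prop-first}
Fix a pair in $\Lambda$. Let $Z:=(v,\rho)$, where $v:=u^1-u^0$ and $\rho_t$ is the measure with density $y\mapsto(m^1_t-m^0_t)((y,\infty))$. Then
\begin{equation}\label{first}
Z=\int_\dbR Y^y\,r(y)dy .
\end{equation}
\end{prop}
\begin{proof}
The density of $\rho_t$ is continuous in $t$ with values in $L^1$. Subtract the two equations \eqref{HJB} and use Lemma \ref{lem-mu}(i). This gives $\pa_tv+q\cdot Dv+\cF\rho=0$ and $v_T=\cG\rho_T$, that is, $v=\cS\rho$. In particular $Z\in\cX^0$.

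Let $\psi\in C_b^1$ have primitive $\phi$, and put $w_s:=P_{s,t}\phi$, so that $\pa_sw+q\cdot Dw=0$. By It\^o's formula and \eqref{idea}, for $\tau\le s\le t$,
\[
\frac d{ds}\int w_s\,d(m^1_s-m^0_s)=\Big[\int Dw_s\cdot\big(\pa_pH(x,Du_s^\th)-q_s\big)dm^\th_s\Big]_{\th=0}^{\th=1}=-\int Dw_s\cdot M_s(dx)Dv_s .
\]
Integrating in $s$ gives $\la\psi,\rho_t\ra=\int Q_{\tau,t}\psi(y)r(y)dy-\la\psi,(\cR v)_t\ra$. Thus $Z=\cT(0,\int\bar\rho^yr(y)dy)$, and Lemma \ref{lem-commute} yields \eqref{first}.
\end{proof}

If $\mu^0=\mu^1$, then $r=0$. So the MFG system has exactly one solution $(u^{\tau,\mu},m^{\tau,\mu})$ from each $(\tau,\mu)$. The map $(\tau,\mu)\mapsto Du^{\tau,\mu}\in\cU$ has a closed graph and a compact target, so it is continuous. We may therefore identify $\Lambda$ with the space of triples $(\tau,\mu^0,\mu^1)$. Define
\[
V(\tau,x,\mu):=u^{\tau,\mu}(\tau,x).
\]
By Proposition \ref{prop-system}(iii), $V$ is continuous and satisfies Definition \ref{defn-space}(a). By \eqref{first} and Lemma \ref{lem-mu}(i),
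\begin{equation}\label{Vmu}
\pa_\mu V(\tau,x,\mu,y)=v^y(\tau,x),\quad\text{computed at }\mu^0=\mu^1=\mu .
\end{equation}
Then \eqref{Yreg} gives Definition \ref{defn-space}(b).

\subsection{The second derivative in $\mu$}

Fix $(\tau,\mu^0,\mu^1)$. In this subsection, objects without a prime belong to the pair $(\mu^0,\mu^0)$, and primed objects belong to $(\mu^1,\mu^1)$. We write $\hat Y^z$ for the solution \eqref{Y} belonging to $(\mu^0,\mu^1)$, and $Z=(\hat v,\hat\rho)=\int\hat Y^zr(z)dz$ for the difference in Proposition \ref{prop-first}.

We show that $Y'^y=(v',\rho')$ solves the unprimed system with extra data. Its first component satisfies $\pa_tv'+q'\cdot Dv'+\cF'\rho'=0$ and $v'_T=\cG'\rho'_T$. By Lemma \ref{lem-linear}(iii),
\begin{equation}\label{vprime}
v'=\cS\rho'+\Psi\big((\cG'-\cG)\rho'_T,\ (\cF'-\cF)\rho'+(q'-q)\cdot Dv'\big).
\end{equation}
For the second component, take $\psi\in C^3_b$ with primitive $\phi$, and put $h_s:=(q'_s-q_s)\cdot\bQ_{s,t}\psi$. By the same lemma, $P'_{s,t}\phi=P_{s,t}\phi+\int_s^tP'_{s,s'}h_{s'}ds'$. Insert this in the equation for $\la\psi,\rho'_t\ra$. By Fubini's theorem and the same equation at the times $s'$,
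\begin{equation}\label{rhoprime}
\la\psi,\rho'_t\ra=Q_{\tau,t}\psi(y)-\int_\tau^t\!\int_\dbR\bQ_{s,t}\psi\cdot M'_s(dx)Dv'_s\,ds+\int_\tau^t\la\pa_xh_s,\rho'_s\ra ds .
\end{equation}

The differences of the coefficients are linear in $Z$. Indeed, put
\[
A:=\int_0^1\pa_{pp}H(x,Du^\th)d\th,\qquad A_1:=\pa_{pp}H(x,Du^1),\qquad A_2:=\int_0^1\pa_{ppp}H(x,Du^\th)d\th .
\]
Then $q'-q=AD\hat v$ and $M-M'=A_1(m^1-m^0)+(A_2D\hat v)m^0$. By Lemma \ref{lem-mu}(i),
\[
(\cG'-\cG)\rho'_T=\cG_2(\rho'_T,\hat\rho_T):=\Big\la\Big\la\int_0^1\pa_{\mu\mu}G(x,m_T^\th,y,z)d\th,\ \hat\rho_T\Big\ra_z,\ \rho'_T\Big\ra_y,
\]
and likewise $(\cF'-\cF)\rho'=\cF_2(\rho',\hat\rho)$. Subtract the equations for $Y^y$ from \eqref{vprime} and \eqref{rhoprime}. We obtain
\begin{equation}\label{second}
Y'^y-Y^y=\cT\,\Gamma(Y'^y,Z),
\end{equation}
where $\Gamma$ is the bilinear map sending $\big((v',\rho'),(\hat v,\hat\rho)\big)$ to the pair $(\bar v,\bar\rho)$ given by
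\begin{align*}
\bar v&:=\Psi\big(\cG_2(\rho'_T,\hat\rho_T),\ \cF_2(\rho',\hat\rho)+Dv'\cdot AD\hat v\big),\\
\la\psi,\bar\rho_t\ra&:=\int_\tau^t\Big\{\big\la\pa_x(\bQ_{s,t}\psi\cdot AD\hat v_s),\rho'_s\big\ra+\big\la\pa_x(\bQ_{s,t}\psi\cdot A_1Dv'_s),\hat\rho_s\big\ra\\
&\hspace{5cm}+\int_\dbR A_2(\bQ_{s,t}\psi,Dv'_s,D\hat v_s)\,dm^0_s\Big\}ds .
\end{align*}

\begin{lem}\label{lem-Gamma}
Let $j\le1$ and $l:=i+j+1\in\{2,3\}$. Then $\Gamma$ sends families in $\cX^i\times\cX^j$ to families in $\cX^l$.
\end{lem}
\begin{proof}
We have $A,A_1\in\cB^4$, $A_2\in\cB^0$, $Dv'\in\cB^{3-i}$ and $D\hat v\in\cB^{3-j}$. By Definition \ref{defn-space}(c) and Lemma \ref{lem-commute}, the terms $\cG_2$ and $\cF_2$ are in $\cB^{5-l}$. Also $Dv'\cdot AD\hat v\in\cB^{4-l}$. So $\bar v\in\cB^{5-l}$ by Lemma \ref{lem-linear}(ii).

If $\psi\in\cB^l$, then $\sqrt{t-s}\,\bQ_{s,t}\psi\in\cB^l$. Note that $i+1\le\min(l,3-j)$ and $j+1\le\min(l,3-i)$. Hence, after multiplication by $\sqrt{t-s}$, the functions paired with $\rho'$, $\hat\rho$ and $m^0$ lie in $\cB^i$, $\cB^j$ and $\cB^0$ respectively. So $\bar\rho\in\cD^l$.
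\end{proof}

Set $W^{y,z}:=\cT\,\Gamma(Y'^y,\hat Y^z)$. By \eqref{Yreg} and Lemmas \ref{lem-commute} and \ref{lem-Gamma}, we have $W\in\cX^2$ and
\[
\pa_y^i\pa_z^jW=\cT\,\Gamma(\pa_y^iY'^y,\pa_z^j\hat Y^z)\in\cX^{i+j+1}\quad\text{for }j\le1,\ 1\le i+j\le2 .
\]
By Lemma \ref{lem-commute} again, \eqref{second} becomes $Y'^y-Y^y=\int W^{y,z}r(z)dz$. In view of \eqref{Vmu} and Lemma \ref{lem-mu}(i), $\pa_{\mu\mu}V(\tau,x,\mu,y,z)$ is the first component of $W^{y,z}$ at $(\tau,x)$, computed at $\mu^0=\mu^1=\mu$. This gives Definition \ref{defn-space}(c).

\subsection{Proof of Theorem \ref{thm-global}}

{\it Step 1. The equation.} Clearly $V(T,\cdot)=G$. Let $(u,m)$ be the solution from $(\tau,\mu)$, and let $t\ge\tau$. By Proposition \ref{prop-system}(i), the solution of \eqref{HJB} with the flow $m_{\cdot\vee t}$ agrees with $u$ on $[t,T]$. Together with this flow it therefore solves the MFG system from $(t,m_t)$, so $V(t,x,m_t)=u(t,x)$. Hence
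\[
V(t,x,\mu)-V(\tau,x,\mu)=[u(t,x)-u(\tau,x)]-[V(t,x,m_t)-V(t,x,m_\tau)].
\]
Divide by $t-\tau$ and let $t\downarrow\tau$, using \eqref{HJB} and Lemma \ref{lem-mu}(ii). The right time derivative of $V$ is $-E$, where
\[
E:=H(x,DV)+F+\cN V .
\]
Since $V$ and $E$ are continuous, $V(t,\cdot)=G+\int_t^TE(s,\cdot)ds$. Thus $V$ solves \eqref{master}.

\smallskip
\noindent{\it Step 2. The time derivatives.} By (a) and (b), $\pa_x^kE$ is bounded and continuous for $k\le4$. Let $N(t,x,\mu,y)$ be the integrand in $\cN V$. By Lemma \ref{lem-mu}(i), omitting the variables $(t,x,\mu)$,
\[
\pa_\mu E(z)=\pa_pH(x,DV)\cdot D\pa_\mu V(z)+\pa_\mu F(z)+\pa_yN(z)+\int\pa_\mu N(y,z)\mu(dy).
\]
Apply $\pa_x^k\pa_z^j$ with $k\le2$ and $j\le1$. The highest derivatives of $V$ that appear are $\pa_x^4V$, $\pa_x^4\pa_y\pa_\mu V$, $\pa_x^2\pa_y^3\pa_\mu V$ and $\pa_x^2\pa_y\pa_z\pa_{\mu\mu}V$. All are covered by (a)--(c). Differentiating $V=G+\int_t^TE\,ds$ now gives (d), so $V\in\cC_b^{2,6}$.

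\smallskip
\noindent{\it Step 3. Uniqueness.} Let $\tilde V\in\cC_b^{1,4}$ solve \eqref{master}, and fix $(\tau,\mu)$. Since $D\tilde V$ is bounded and Lipschitz in $(x,\mu)$, the McKean-Vlasov equation \eqref{SDE} with coefficients $\pa_pH(x,D\tilde V(t,x,\cL_{X_t}))$ has a solution. Let $m$ be its flow. By Lemma \ref{lem-mu}(ii) and \eqref{master}, $\tilde V(t,x,m_t)$ is a classical solution of \eqref{HJB} on $[\tau,T]$. By Proposition \ref{prop-system}(i), it is the restriction of the solution $u$ on $[0,T]$. So $(u,m)$ solves the MFG system from $(\tau,\mu)$, and $\tilde V(\tau,x,\mu)=u^{\tau,\mu}(\tau,x)=V(\tau,x,\mu)$. \qed

\section{The MFG system: Proof of Proposition \ref{prop-system}}\label{sect-system}

We need two facts on the linear equation
\begin{equation}\label{linear}
\pa_tw+b\,\pa_xw+a\,\pa_{xx}w+h=0,\qquad a\ge c_0,\quad|a|,|b|\le K .
\end{equation}
The first is Schauder's theorem \cite[Chapter IV, Theorem 5.1]{LSU}. If $a,b,h\in C^{\beta/2,\beta}$ and $w_T\in C^{2+\beta}$, there is a unique solution in $C^{1+\beta/2,2+\beta}$. It satisfies $|w|_{2+\beta}\le C(|h|_\beta+\|w_T\|_{C^{2+\beta}})$, where $C$ depends only on $T,c_0,|a|_\beta,|b|_\beta$. The second is a form of Kruzhkov's estimate \cite{Kr}, which needs no regularity of the coefficients.

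\begin{lem}\label{lem-Kr}
Every bounded classical solution of \eqref{linear} satisfies $\|w\|_1\le C(\|h\|_0+\|w_T\|_1)$, with $C=C(T,c_0,K)$.
\end{lem}
\begin{proof}
Normalize $\|h\|_0+\|w_T\|_1\le1$. The maximum principle gives $|w|\le1+T$. Let $\omega(s):=1-e^{-Ns}$ with $N:=1+K/c_0$. On the strip $0\le x-y\le1$, consider
\[
L:=\pa_t+b(t,x)\pa_x+a(t,x)\pa_{xx}+b(t,y)\pa_y+a(t,y)\pa_{yy}.
\]
Then $|L(w(t,x)-w(t,y))|\le2$ and $L\omega(x-y)\le-2c_0Ne^{-N}$. For $C$ large, $|w(t,x)-w(t,y)|\le C\omega(x-y)$ on the two sides of the strip and at $t=T$. After enlarging $C$, the maximum principle extends this to the whole strip. Hence $|\pa_xw|\le CN$.
\end{proof}

\noindent{\bf Proof of (i).} The difference of two classical solutions is bounded and solves \eqref{linear} with zero data. This gives uniqueness.

Put $f(t,x):=F(x,m_t)$ and $g:=G(\cdot,m_T)$. Then $g'\in C_b^5$. By Lemma \ref{lem-mu}(ii), the functions $\pa_x^kf$, $k\le4$, are bounded and Lipschitz in $t$. All these bounds are uniform in $m$. We first estimate a solution $u$ with $|u-g|_{2+\beta}<\infty$. Apply Schauder's theorem in turn to the difference quotients in $x$ of $u$, $\pa_xu$ and $\pa_{xx}u$. This gives
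\begin{equation}\label{boot}
\sum_{k=1}^3|\pa_x^ku|_{2+\beta}\le C',\quad\text{where $C'$ depends only on the data and on a bound for }|Du|_\beta .
\end{equation}
It remains to bound $|Du|_\beta$.

Since $H(x,0)=0$, the function $u-g$ solves an equation \eqref{linear} with bounded $h$. So Lemma \ref{lem-Kr} bounds $u-g$ and $\pa_xu$. The difference quotients $(u(t,x)-u(t-\e,x))/\e$ also solve equations \eqref{linear} with uniformly bounded $h$. By \eqref{boot}, their terminal values converge in $C^1_b$ to $-H(\cdot,Dg)-f(T,\cdot)$. So Lemma \ref{lem-Kr} bounds $\pa_tu$ and $\pa_t\pa_xu$. The equation and its $x$-derivative give
\[
c_0|\pa_{xx}u|\le|\pa_tu|+|f|+K|\pa_xu|,\qquad
c_0|\pa_x^3u|\le|\pa_t\pa_xu|+|\pa_xf|+|(\pa_xH)(x,Du)|+K|\pa_{xx}u| .
\]
These bound first $\pa_{xx}u$ and then $\pa_x^3u$. As $\pa_xu$ is Lipschitz in $t$, interpolation shows that $\pa_{xx}u$ is $\frac12$-H\"older in $t$. Thus $|Du|_\beta\le C$, and by the equation $|u-g|_{2+\beta}\le C$. By \eqref{boot}, $Du\in\cU$ for some $R$ independent of $m$.

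The same bounds hold uniformly for the Hamiltonians $\kappa H+(1-\kappa)c_0p_2$, $\kappa\in[0,1]$. Consider the set of $\kappa$ for which there is a solution in $g+C^{1+\beta/2,2+\beta}$. It contains $0$. It is closed by these bounds and the Arzel\`a-Ascoli theorem. It is open by the implicit function theorem, since Schauder's theorem inverts the linearized equation. So it contains $1$. \qed

\medskip
\noindent{\bf Proof of (ii).} For $(\tau,\mu,p)\in[0,T]\times\cP_2\times\cU$, let $m$ be the flow of $\pa_pH(x,p(t,x))$ from $(\tau,\mu)$. Let $u$ solve \eqref{HJB}, and put $\Phi(\tau,\mu,p):=Du\in\cU$. By the $\dbL^2$ stability of Lipschitz SDEs, $m\in C([0,T];\cP_2)$ depends continuously on $(\tau,\mu,p)$. Along a convergent sequence of arguments, any subsequence has a further subsequence on which $Du$ converges in $\cU$. The identity
\[
u(t,x)=G(x,m_T)+\int_t^T[H(x,Du)+F(x,m_s)]ds
\]
shows that $u$ then converges locally uniformly to the unique classical solution for the limit flow. So $\Phi$ and $u$ are continuous. By the Schauder-Tychonoff theorem, $\Phi(\tau,\mu,\cdot)$ has a fixed point. The set $\Sigma=\{\Phi(\tau,\mu,p)=p\}$ is closed. \qed

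\medskip
\noindent{\bf Proof of (iii).} Continuity was just shown, and $Du\in\cB^3$ by the definition of $\cU$. Put $(b,a):=\pa_pH(x,Du)$ and $\zeta:=(1,\pa_x^2u,\pa_x^3u)$. Differentiating \eqref{HJB} three times shows that $w:=\pa_x^3u$ is a classical solution of
\[
\pa_tw+(b+3\pa_xa,\,a)\cdot Dw+\Big[3(\pa_xb)\pa_x^3u+\nabla^3H(x,Du)(\zeta,\zeta,\zeta)+\pa_x^3F(x,m_t)\Big]=0,
\]
where $\nabla$ acts on $(x,p)$. The coefficients and the bracket are in $\cB^2$, and $w_T\in\cB^3$. Lemma \ref{lem-linear} with $n=k=2$ gives $w\in\cB^3$. Hence $Du\in\cB^4$. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{lem-linear}.} We repeatedly mollify the coefficients and data in $x$, and count the radius $\e\in[0,1]$ as a parameter. This preserves the classes $\cB^k$. For $\e>0$, the function $P_{t,s}\phi$ is smooth in $x$ and solves the backward Kolmogorov equation. An identity whose two sides are continuous in $\e$ then extends to $\e=0$.

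(i) First assume only $q\in\cB^1$. Write $X=X^{t,x}$, $\sigma=\sqrt{2a}$, and let $J=\pa_xX$ be the solution of
\[
dJ_s=J_s\big(\pa_xb(s,X_s)ds+\pa_x\sigma(s,X_s)dB_s\big),\qquad J_t=1 .
\]
By the stability of SDEs, $X$ and $J$ are $\dbL^2$-continuous in $(\lambda,t,s,x)$, and $J$ is bounded in $\dbL^2$. We have
\[
\pa_xP_{t,s}\phi(x)=\dbE[\phi'(X_s)J_s],\qquad
\pa_xP_{t,s}\phi(x)=\frac1{s-t}\,\dbE\Big[\phi(X_s)\int_t^s\frac{J_{s'}}{\sigma(s',X_{s'})}dB_{s'}\Big],
\]
for bounded continuous $\phi'$ and $\phi$ respectively. The second is the Bismut-Elworthy-Li formula \cite{EL}. Both are classical for smooth data and extend by mollification. It follows that $Q:\cB^0\to\cB^0$, and that
\begin{equation}\label{base}
P_{t,s}:\cB^0\to\cB^0,\qquad P_{t,s}:\cB^1\to\cB^1,\qquad\sqrt{s-t}\,P_{t,s}:\cB^0\to\cB^1 .
\end{equation}

Now let $k<n$, and suppose that $Q:\cB^k\to\cB^k$ for all coefficients in $\cB^n$. For smooth data, $w_t:=Q_{t,s}\psi$ solves $\pa_tw+\pa_x(bw+a\pa_xw)=0$. Differentiate $k$ times and apply the Feynman-Kac formula:
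\begin{equation}\label{Duhamel}
\pa_x^kQ_{t,s}\psi=\tilde P_{t,s}\pa_x^k\psi+\int_t^s\tilde P_{t,s'}\Big[\sum_{i=0}^kc_i(s',\cdot)\,\pa_x^iQ_{s',s}\psi\Big]ds' .
\end{equation}
Here $\tilde P$ has the coefficients $(b+(k+1)\pa_xa,\,a)\in\cB^1$. Each $c_i\in\cB^0$ is a linear combination of derivatives of $a$ and $b$ of order at most $k+1$. By the induction hypothesis and mollification, \eqref{Duhamel} holds for all $\psi\in\cB^k$. Now apply \eqref{base} to $\tilde P$. The integral is in $\cB^1$. The first term is in $\cB^1$ after multiplication by $\sqrt{s-t}$, and without this factor if $\psi\in\cB^{k+1}$. This completes the induction.

(ii) By \eqref{base}, $\Psi(g,f)\in\cB^0$. By (i), $\pa_x\Psi(g,f)_t=Q_{t,T}\pa_xg+\int_t^TQ_{t,s}\pa_xf_sds$ is in $\cB^k$.

(iii) For mollified data, $w=\Psi(g,f)$ satisfies $w_t=g+\int_t^T(q_s\cdot Dw_s+f_s)ds$. By (i), $Dw\in\cB^0$ with $\e$ among the parameters, so the identity holds at $\e=0$. Conversely, It\^o's formula shows that every classical solution equals $\Psi(g,f)$. \qed

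\end{document}
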